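\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Local boundedness under componentwise coercivity]{A short proof of local boundedness \\ for componentwise coercive elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlinear elliptic systems in divergence form with $p,q$-growth in which each equation is coercive in the gradient of the corresponding component. Cupini, Leonetti and Mascolo proved that weak solutions are locally bounded if $q<\frac{n}{n-p}\cdot\frac{n}{n+1}$. We give a short proof of their theorem, on a single ball and with no iteration. Instead of multiplying a truncated component by a cut-off function, we take the minimum of the two. This operation preserves the coercivity inequality, and Sobolev's inequality then gives the bound. The argument works in the wider range $q<\frac{n}{n-p}$. The last section contains two examples.
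\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$, $n\ge2$, be open and bounded. We study the local boundedness of solutions $u=(u^1,\dots,u^m):\Omega\to\mathbb{R}^m$ of the system
\begin{equation}\label{system}
\sum_{i=1}^n\frac{\partial}{\partial x_i}\left(A_i^\alpha(x,Du(x))\right)=0,\qquad 1\le\alpha\le m.
\end{equation}
The Carath\'eodory functions $A_i^\alpha:\Omega\times\mathbb{R}^{m\times n}\to\mathbb{R}$ are subject to two conditions. For all $x\in\Omega$, all matrices $z$ with rows $z^1,\dots,z^m$, and all $\alpha$,
\begin{equation}\label{H1}
\nu|z^\alpha|^p-a(x)\le\sum_{i=1}^nA_i^\alpha(x,z)z_i^\alpha,
\end{equation}
\begin{equation}\label{H2}
\sum_{i=1}^n|A_i^\alpha(x,z)|\le M\left(|z|^{q-1}+b(x)\right).
\end{equation}
Here $\nu,M>0$, the functions $a\in L^{\tau_1}_{\rm loc}(\Omega)$ and $b\in L^{\tau_2}_{\rm loc}(\Omega)$ are non-negative, and $1<\tau_1,\tau_2\le+\infty$.

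By a weak solution of \eqref{system} we mean a map $u\in W^{1,q}_{\rm loc}(\Omega;\mathbb{R}^m)$ such that
\begin{equation}\label{weak}
\int_B\sum_{\beta=1}^m\sum_{i=1}^nA_i^\beta(x,Du)\,D_i\psi^\beta\,dx=0
\end{equation}
whenever $B\Subset\Omega$ is open and $\psi\in W^{1,q}_0(B;\mathbb{R}^m)$. We write $p^*=\frac{np}{n-p}$, $q'=\frac{q}{q-1}$ and $t_+=\max\{t,0\}$.

\medbreak
We prove the following statement.

\begin{theorem}\label{main}
Let $1<p<n$ and $p\le q$. Suppose that \eqref{H1} and \eqref{H2} are satisfied with
\begin{equation}\label{range}
q<\frac{n}{n-p},\qquad \tau_1>\frac np,\qquad \tau_2\ge q'.
\end{equation}
Then every weak solution $u\in W^{1,q}_{\rm loc}(\Omega;\mathbb{R}^m)$ of \eqref{system} belongs to $L^\infty_{\rm loc}(\Omega;\mathbb{R}^m)$.
\end{theorem}

This contains the theorem of Cupini, Leonetti and Mascolo \cite[Theorem 1.1]{CLM}. Their hypotheses are the same, except that they require
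\begin{equation}\label{oldrange}
q<p^*\frac{n}{p(n+1)}=\frac{n}{n-p}\cdot\frac{n}{n+1}.
\end{equation}

De Giorgi's example \cite{DG68} shows that an elliptic system can have unbounded solutions, so some structure is needed. Ladyzhenskaya and Ural'tseva \cite[Chapter 7]{LU} treated linear systems whose equations share one scalar principal part. Meier \cite{Meier} treated nonlinear systems under a lower bound on an indicator function of the operator; see also Kr\"omer \cite{Kromer}. Bj\"orn \cite{Bjorn} obtained local boundedness from componentwise coercivity when $1<p=q\le2$, and \cite{CLM} reached the range \eqref{oldrange}. For later boundedness results on vectorial problems with nonstandard growth, see \cite{Leonetti} and \cite{MNP}.

The proof in \cite{CLM} applies De Giorgi's method \cite{DG57} to each component. It tests the system with the product $(u^\alpha-k)_+\,\eta$, where $\eta$ is a cut-off function, and derives a Caccioppoli inequality with the two exponents $p$ and $p^*$. A decay estimate quoted from \cite[Proposition 2.4]{CLM17} turns this into a recursion along shrinking balls and increasing levels. A lemma on fast geometric convergence ends the proof.

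From \cite{CLM} we keep the idea of treating one component at a time, using nothing about the others except $Du\in L^q_{\rm loc}$. We replace the product by the minimum
\[
w=\min\{(u^\alpha-d)_+,\,\eta\},
\]
with $\eta$ fixed once and for all. At almost every point $Dw$ is $0$, $Du^\alpha$ or $D\eta$. Hence $w$ satisfies the same kind of coercivity inequality as $u^\alpha$, with an error term that does not depend on $d$. Since $w$ has compact support, $(w-k)_+$ is itself a test function, and no Caccioppoli inequality between two balls is needed. For large $d$ the set $\{w>0\}$ is too small for $w$ to reach the value $1$, and so $u^\alpha<d+1$ where $\eta=1$.

This last implication, Proposition \ref{p:scalar} below, is a form of the classical global maximum estimate of Stampacchia \cite{Stampacchia} and of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, \S5]{LU}. We include its proof, which takes a few lines. Our contribution is the reduction to that estimate by means of $w$. Pointwise bounds of a gradient by a null Lagrangian plus an error term, such as \eqref{coerc} below, are also studied in geometric function theory, with exponent $n$; see \cite{DKO} and \cite{KO}.

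The gain in the range of $q$ has a simple cause. Differentiating the product produces the term $|Du|^{q-1}(u^\alpha-k)_+|D\eta|$, and splitting it by Young's inequality leads to the condition $q'>(p^*)'\frac np$, which is \eqref{oldrange}. With the minimum, the factor $(u^\alpha-k)_+$ does not appear, and $q'>\frac np$ suffices.

When $p=q$, the first condition in \eqref{range} reads $p(n-p)<n$. For $n=2$ and $n=3$ it holds for every $p\in(1,n)$. For $n=4$ it holds for every $p\ne2$; in particular it covers the interval $2<p\le2+\frac{2}{\sqrt5}$, which \cite{CLM} leaves open. For $n\ge5$ it holds when $|2p-n|>\sqrt{n(n-4)}$. We do not claim that the bound on $q$ is optimal.

\medbreak
Section \ref{s:proof} contains the proof of Theorem \ref{main}, and Section \ref{s:examples} applies it to two systems taken from \cite{CLM}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

Besides H\"older's inequality, we use two standard facts on a ball $B$; see \cite[Lemma 7.6 and Theorem 7.10]{GT}.
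\begin{itemize}
\item[(i)] If $f\in W^{1,r}(B)$, $r\ge1$, then $f_+\in W^{1,r}(B)$ and $Df_+=\chi_{\{f>0\}}Df$. Consequently, the gradient of $\min\{f_1,f_2\}=f_1-(f_1-f_2)_+$ equals $Df_1$ or $Df_2$ at almost every point.
\item[(ii)] There is $S=S(n,p)$ such that $\|f\|_{L^{p^*}(B)}\le S\|Df\|_{L^p(B)}$ for all $f\in W^{1,p}_0(B)$.
\end{itemize}

\subsection*{STEP 1. Energy inequality for the minimum}

Fix a ball $B=B_R(x_0)\Subset\Omega$ and an index $\alpha$, and set
\[
v:=u^\alpha,\qquad F:=\big(A_1^\alpha(x,Du),\dots,A_n^\alpha(x,Du)\big),\qquad s:=\min\{q',\tau_1\}.
\]
The inequality $q<\frac n{n-p}$ is equivalent to $q'>\frac np$, so $\frac np<s<\infty$. By \eqref{H2} and $\tau_2\ge q'$ we have $|F|\in L^{q'}(B)$. Thus $a$ and $|F|$ both belong to $L^s(B)$. From \eqref{H1}, and from \eqref{weak} with $\psi^\beta=0$ for $\beta\ne\alpha$, we get
\begin{gather}
\nu|Dv|^p\le F\cdot Dv+a\qquad\text{a.e. in }B,\label{coerc}\\
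\int_BF\cdot D\varphi\,dx=0\qquad\text{for all }\varphi\in W_0^{1,q}(B).\label{divfree}
\end{gather}
Fix $\eta\in C^1(B)$ with compact support, $0\le\eta\le1$ and $\eta=1$ on $B_{R/2}(x_0)$. All level sets below are subsets of $B$.

\begin{proposition}\label{p:energy}
There is $G>0$ such that, for every $d\in\mathbb{R}$, the function $w:=\min\{(v-d)_+,\eta\}$ satisfies
\begin{equation}\label{energy}
\int_{\{w>k\}}|Dw|^p\,dx\le G\,|\{w>k\}|^{1-\frac1s}\qquad\text{for all }k\in[0,1).
\end{equation}
\end{proposition}

\begin{proof}
The function $g:=a+\nu|D\eta|^p+|F||D\eta|$ belongs to $L^s(B)$ and does not depend on $d$. By (i), at almost every point $Dw$ equals $Dv$, $D\eta$ or $0$. In each case
\[
\nu|Dw|^p\le F\cdot Dw+g:
\]
in the first by \eqref{coerc}, and in the other two by the definition of $g$. Integrate this over $\{w>k\}$. The function $(w-k)_+\in W^{1,q}(B)$ vanishes outside the support of $\eta$, so \eqref{divfree} gives $\int_{\{w>k\}}F\cdot Dw\,dx=0$. Therefore
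\[
\nu\int_{\{w>k\}}|Dw|^p\,dx\le\int_{\{w>k\}}g\,dx\le\|g\|_{L^s(B)}\,|\{w>k\}|^{1-\frac1s}.\qedhere
\]
\end{proof}

\subsection*{STEP 2. A scalar estimate}

\begin{proposition}\label{p:scalar}
Let $w\in W^{1,p}(B)$ have compact support, take values in $[0,1]$ and satisfy \eqref{energy} with $s>\frac np$. If $|\{w=1\}|>0$, then $|\{w>0\}|\ge\varepsilon$, where $\varepsilon>0$ depends only on $n,p,s,G$.
\end{proposition}

\begin{proof}
Put $\mu(k):=|\{w>k\}|$, $\delta:=\frac1n-\frac1{ps}>0$ and $C:=SG^{1/p}$. For $0\le k<1$, H\"older's inequality, (ii) and \eqref{energy} give
\begin{equation}\label{mu}
\int_k^1\mu(t)\,dt=\int_B(w-k)_+\,dx\le\mu(k)^{1-\frac1p+\frac1n}\,\|(w-k)_+\|_{L^{p^*}(B)}\le C\mu(k)^{1+\delta}.
\end{equation}
Let
\[
\theta:=\inf_{0\le k<1}\frac{\mu(k)}{(1-k)^{1/\delta}},\qquad\text{so that}\qquad 0<|\{w=1\}|\le\theta\le\mu(0).
\]
Inserting $\mu(t)\ge\theta(1-t)^{1/\delta}$ in the left-hand side of \eqref{mu}, we find
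\[
\frac{\delta}{1+\delta}\,\theta\le C\left(\frac{\mu(k)}{(1-k)^{1/\delta}}\right)^{1+\delta}\qquad\text{for all }k\in[0,1).
\]
The infimum of the right-hand side is $C\theta^{1+\delta}$. Hence $\mu(0)\ge\theta\ge\big(\frac{\delta}{(1+\delta)C}\big)^{1/\delta}=:\varepsilon$.
\end{proof}

\subsection*{STEP 3. Choice of the level and proof of Theorem \ref{main}}

Take $G$ from Proposition \ref{p:energy} and then $\varepsilon$ from Proposition \ref{p:scalar}. Neither depends on $d$. Since $v\in L^1(B)$, we can choose $d$ with $|\{v>d\}|<\varepsilon$. The function $w=\min\{(v-d)_+,\eta\}$ then has $|\{w>0\}|<\varepsilon$, so $w<1$ almost everywhere by Proposition \ref{p:scalar}. Because $\eta=1$ on $B_{R/2}(x_0)$, it follows that
\[
v<d+1\qquad\text{a.e. in }B_{R/2}(x_0).
\]
Relations \eqref{coerc} and \eqref{divfree} are unchanged when $(v,F)$ is replaced by $(-v,-F)$, so $v$ is also bounded from below in $B_{R/2}(x_0)$. As $\alpha$ and $x_0$ were arbitrary, the theorem is proved. \qed

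\section{Examples}\label{s:examples}

Both systems below appear in \cite[Section 3]{CLM}. They illustrate the difference between \eqref{range} and \eqref{oldrange}.

\subsection*{Example 1}

Let $m=n\ge3$ and $2\le p<n$. The Euler system of the polyconvex integral $\int(|Du|^p+h(\det Du))\,dx$ corresponds to
\begin{equation}\label{ex1}
A_i^\alpha(z)=p|z|^{p-2}z_i^\alpha+h'(\det z)(\operatorname{Cof}z)_i^\alpha.
\end{equation}
Assume that $h\in C^1(\mathbb{R})$ is convex and bounded from below, and that $h'$ is bounded. Convexity gives $th'(t)\ge h(t)-h(0)$, so
\[
\sum_iA_i^\alpha(z)z_i^\alpha=p|z|^{p-2}|z^\alpha|^2+h'(\det z)\det z\ge p|z^\alpha|^p-\big(h(0)-\inf h\big).
\]
Thus \eqref{H1} holds with constant $a$. Since $|\operatorname{Cof}z|\le c(n)|z|^{n-1}$, condition \eqref{H2} holds with $q=n$ and $b=1$. For this $q$, condition \eqref{oldrange} requires $p>\frac{n^2}{n+1}$, whereas \eqref{range} requires only $p>n-1$.

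\begin{corollary}
Let $n\ge3$ and $n-1<p<n$, and let $h$ be as above. Then every weak solution $u\in W^{1,n}_{\rm loc}(\Omega;\mathbb{R}^n)$ of \eqref{system}, \eqref{ex1} is locally bounded.
\end{corollary}

\subsection*{Example 2}

Let $m=2$, $p\ge2$ and $h(t)=(1+t^2)^{p/4}$. Given bounded measurable functions $\sigma^1,\sigma^2\ge1$, set
\begin{equation}\label{ex2}
A_i^\alpha(x,z)=\sigma^\alpha(x)\,p|z|^{p-2}z_i^\alpha+h'(z_1^1z_1^2)\,z_1^{\hat\alpha}\,\delta_{i1},
\end{equation}
where $\hat\alpha=3-\alpha$ and $\delta_{i1}$ is the Kronecker symbol. It is shown in \cite{CLM} that Meier's condition fails for suitable $\sigma^1,\sigma^2$. Since $th'(t)\ge0$,
\[
\sum_iA_i^\alpha(x,z)z_i^\alpha=\sigma^\alpha(x)\,p|z|^{p-2}|z^\alpha|^2+h'(z_1^1z_1^2)\,z_1^1z_1^2\ge p|z^\alpha|^p,
\]
so \eqref{H1} holds with $a=0$. Since $|h'(t)|\le\frac p2(1+t^2)^{\frac{p-2}4}$, condition \eqref{H2} holds with $q=p$ and $b=1$. The case $n=3$, $2\le p<3$ is covered by \cite{CLM}. For $n=4$, condition \eqref{oldrange} requires $p>2+\frac2{\sqrt5}$, while Theorem \ref{main} gives the following.

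\begin{corollary}
Let $n=4$ and $2<p<4$. Then every weak solution $u\in W^{1,p}_{\rm loc}(\Omega;\mathbb{R}^2)$ of \eqref{system}, \eqref{ex2} is locally bounded.
\end{corollary}

\end{document}
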